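# Feynman's polygonal path integral in a bounded magnetic field: convergence at every coupling and the sharp Gevrey threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Cangiotti and Mazzucchi constructed the magnetic Feynman path integral term by term, for band-limited potentials and data and for small coupling. We prove that the polygonal approximations of the full integral converge, at rate $O(1/n)$, for all times and all couplings. The magnetic field need only be bounded, provided that field and datum are of Gevrey class $s<2$. The exponent 2 is sharp: for the vector potential $(0,\cos x_1,0)$ the approximations diverge exponentially on some Gevrey-2 data. We also show that the series of Albeverio, Cangiotti and Mazzucchi has infinite radius of convergence.

## 1. Introduction

We put $\hbar=1$; the general case follows by scaling. Let $a:\mathbb R^d\to\mathbb R^d$ and $V:\mathbb R^d\to\mathbb R$ be smooth, and set
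$$B_{jk}=\partial_ja_k-\partial_ka_j,\qquad \Pi_j=-i\partial_j-a_j,\qquad H=\tfrac12\sum_j\Pi_j^2+V .$$
We always assume $B,V\in C_b^\infty$, that is, bounded with all derivatives. The potential $a$ may be unbounded. The operator $H$ is essentially self-adjoint on $C_c^\infty$ [LS].

Write $\|\cdot\|$ for the $L^2$ norm. For a word $w=(w_1,\dots,w_k)$ put $\Pi^w=\Pi_{w_1}\cdots\Pi_{w_k}$ and $|w|=k$. Let $\mathcal H^\infty$ be the space of smooth $f$ for which every norm $\|f\|_{(m)}=\max_{|w|\le m}\|\Pi^wf\|$ is finite.

Let $\Delta:0=t_0<\dots<t_n=t$ be a partition, with steps $\tau_j=t_j-t_{j-1}$ and mesh $|\Delta|$. Let $\gamma$ be the polygonal path with $\gamma(t_j)=x_j$ and $x_n=x$. Feynman's approximation is
$$F_\Delta f(x)=\lim_{\delta\to0}\prod_{j=1}^n(2\pi i\tau_j)^{-d/2}\int_{\mathbb R^{nd}} e^{i\int_0^t\left(\frac12|\dot\gamma|^2+a(\gamma)\cdot\dot\gamma-V(\gamma)\right)}f(x_0)\,\varphi_\delta\,dx_0\cdots dx_{n-1}.\tag{1.1}$$
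Here $\varphi_\delta\in\mathcal S(\mathbb R^{nd})$ is any family that is bounded in $C_b^\infty$ and tends to 1 pointwise. For uniform partitions, after reversing time, the limit of (1.1) as $n\to\infty$ is the *Feynman map* $I_F$ of [ACM], applied to the full exponential.

### Previous results

**Perturbative results.** Let $\mathcal F_c$ denote the Fourier transforms of compactly supported complex measures. Take $a_j\in\mathcal F_c$, $f\in L^2$ with $\hat f$ compactly supported, and $H_\lambda=\frac12(-i\nabla-\lambda a)^2$. Theorem 4 of [ACM] states that
$$e^{-itH_\lambda}f(x)=\sum_{m\ge0}\frac{(-i\lambda)^m}{m!}\,I_F\Big[\Big(\int_0^ta(\gamma+x)\cdot\dot\gamma\Big)^mf(\gamma(t)+x)\Big]\tag{1.2}$$
in $L^2$, provided
$$|\lambda|<\lambda^*=\big(2\|a\|_\infty^2\,t\,(2r^2t+1)\big)^{-1/2},$$
where $r$ bounds the Fourier supports. The Feynman map of the exponential itself is constructed there only for constant fields and short times.

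**Non-perturbative results.** Ichinose [I1, I2] proved $F_\Delta f\to e^{-itH}f$ for all $f\in L^2$ under the condition
$$|\partial^\alpha B(x)|\le C_\alpha\langle x\rangle^{-1-\delta_\alpha}\qquad(|\alpha|\ge1,\ \delta_\alpha>0).\tag{1.3}$$
He also allows time dependence and growing $V$. The constructions with piecewise classical paths [Ya, FT, Ni] use the same kind of decay. Condition (1.3) excludes every non-constant periodic or almost periodic field.

**A claim that we disprove.** Remark 2.3 of [I4] and Theorem 2.2 of [I5], under its Assumption 2.B, assert convergence for all $f\in L^2$ without (1.3). They cover every time-independent $a$ with bounded derivatives. Theorem 2 below is a counterexample.

These assertions use a modified phase, formula (3.12) of [I5], which goes back to Lemma 3.1 of [I3]. The proof of that lemma asserts that the flux of $B$ through every triangle vanishes, which is true only for $B=0$. The results under (1.3) are not affected. (Numbering refers to the arXiv versions.)

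### New results

For $s\ge1$, write $g\in G_b^s$ if $\|\partial^\alpha g\|_\infty\le C^{|\alpha|+1}|\alpha|!^s$ for some $C$ and all $\alpha$. Write $f\in\mathcal G_a^s$ if, for some $\rho>0$,
$$|||f|||_\rho:=\sup_w\frac{\rho^{|w|}\|\Pi^wf\|}{|w|!^s}<\infty .$$
If $a\in G^s_b$, then $\mathcal G_a^s$ contains every $f$ with $e^{\sigma|\xi|^{1/s}}\hat f\in L^2$ for some $\sigma>0$ (Lemma 4.1).

**Theorem 1 (convergence).** The limit (1.1) exists for every $f\in\mathcal H^\infty$, every $x$ and every $\Delta$, and it does not depend on the cutoffs.

Suppose moreover that $1\le s<2$, that $B,V\in G_b^s$, and that $f\in\mathcal G_a^s$. Then for every $t_*<\infty$ there are $C,\delta_0>0$ such that
$$\|F_\Delta f-e^{-itH}f\|+\|F_\Delta f-e^{-itH}f\|_\infty\le C|\Delta|$$
for all $t\le t_*$ and all partitions of $[0,t]$ with $|\Delta|\le\delta_0$.

There is no smallness or decay assumption. The theorem covers all potentials and data of [ACM, Theorem 4]. It also covers, for example, analytic periodic fields with non-zero flux.

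Let $X_\sigma$ be the Hilbert space with norm $\|e^{\sigma|\xi|^{1/2}}\hat f\|$. Let $F_{t,n}$ denote $F_\Delta$ for the uniform partition of $[0,t]$ into $n$ steps.

**Theorem 2 (sharpness).** Let $d\ge2$, $V=0$ and $a=\lambda(0,\cos x_1,0,\dots,0)$ with $\lambda\in\mathbb R\setminus\{0\}$. For almost every $t>0$ there are $\sigma,c>0$ and a dense $G_\delta$ set of $f\in X_\sigma\subset\mathcal G_a^2$ such that
$$\limsup_{n\to\infty}e^{-cn}\|F_{t,n}f\|=\limsup_{n\to\infty}e^{-cn}\max_{|x|\le\pi}|F_{t,n}f(x)|=\infty .$$

Thus Theorem 1 is false for every $s\ge2$, even for potentials in the class of [ACM] and arbitrarily small coupling.

**Theorem 3 (infinite radius of convergence).** Let $a_j,V\in\mathcal F_c$ be real, let $f\in L^2$ have compactly supported Fourier transform, and let $H_\lambda=\frac12(-i\nabla-\lambda a)^2+\lambda V$. For every $t>0$, the map $\lambda\mapsto e^{-itH_\lambda}f$ extends from $\mathbb R$ to an entire $L^2$-valued function.

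**Corollary.** Under the hypotheses of [ACM, Theorem 4], the expansion (1.2) holds for all real $\lambda$ and all $t>0$. Its sum is the Feynman map of $e^{-i\lambda\int_0^ta(\gamma+x)\cdot\dot\gamma}f(\gamma(t)+x)$.

Indeed, the terms of (1.2) must be the Taylor terms of the entire function in Theorem 3. The second statement is Theorem 1.

Finally, bounding the length of the steps restores convergence for all $L^2$ data. Fix a real $\theta\in C_c^\infty(\{|x|<1\})$ with $\|\theta\|=1$, and put
$$\chi(z)=\int\theta(z+u)\theta(u)\,du .$$

**Proposition 4.** Let $B,V\in C_b^\infty$. Multiply the integrand of (1.1) by $e^{it\|\nabla\theta\|^2/2}\prod_j\chi(x_j-x_{j-1})$. Along uniform partitions, the resulting integrals converge in $L^2$ to $e^{-itH}f$ for every $f\in L^2$.

**Method.** Like Ichinose, we argue by stability and consistency. Since $L^2$ stability is false, we prove stability in a scale of Gevrey norms whose radius decreases exponentially in time.

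We borrow Kuranishi's change of variables as in [AF], Cauchy's majorants, subharmonicity in the spirit of Herman [He], and Kannai's transmutation formula [Ka]. Cutoffs on the step length are familiar from path integrals on manifolds; see [Fu].

Throughout, $\omega\in C_c^\infty(\{|x|<2\})$ is a fixed real even function equal to 1 on the unit ball.

## 2. The one-step operator

Put $z=x-y$ and
$$\Gamma(x,y)=z\cdot\int_0^1a(y+rz)\,dr,\qquad \bar V(x,y)=\int_0^1V(y+rz)\,dr,$$
$$B^+(x,y)=\int_0^1rB(y+rz)\,dr,\qquad B^-(x,y)=\int_0^1(1-r)B(y+rz)\,dr .$$
Differentiating and integrating by parts in $r$ gives
$$\nabla_x\Gamma=a(x)+B^+z,\qquad\nabla_y\Gamma=-a(y)+B^-z.\tag{2.1}$$
The matrices $B^\pm$ are real, antisymmetric and in $C_b^\infty$. Hence $|(I-\tau B^-)v|\ge|v|$ for all $v$, and $(I-\tau B^-)^{-1}\in C_b^\infty$ for all $\tau>0$, uniformly for $\tau\le1$.

**Local gauges.** For $c\in\mathbb R^d$, conjugation by $e^{i\Gamma(\cdot,c)}$ replaces $a$ by
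$$a^c(x)=a(x)-\nabla_x\Gamma(x,c)=-B^+(x,c)(x-c).$$
This potential and all its derivatives are $O(\langle x-c\rangle)$, uniformly in $c$. Interior elliptic estimates on unit balls therefore give
$$\|f\|_\infty\le C(\|f\|+\|H^mf\|)\qquad(2m>d/2).\tag{2.2}$$
In particular, every $\Pi^wf$ is bounded when $f\in\mathcal H^\infty$.

**Two identities.** Fix $\tau>0$, and let $S=|z|^2/2\tau+\Gamma$. For a smooth amplitude $b(x,y)$ vanishing for large $|z|$, define
$$T[b]f(x)=(2\pi i\tau)^{-d/2}\int e^{iS(x,y)}b(x,y)f(y)\,dy .$$
Set
$$\eta=(I-\tau B^-)z/\tau,\qquad Q=(B^++B^-)(I-\tau B^-)^{-1}.$$
By (2.1),
$$-\nabla_yS-a(y)=\eta,\qquad \nabla_xS-a(x)=(I+\tau B^+)z/\tau=(I+\tau Q)\eta .$$
Integration by parts in $y$ gives
$$T[\eta_lb]=T[b]\Pi_l-iT[\partial_{y_l}b].\tag{2.3}$$
Differentiating in $x$ and then using (2.3) gives
$$\Pi_jT[b]=T[b]\Pi_j-iT[(\partial_{x_j}+\partial_{y_j})b]+\tau\sum_l\Big(T[Q_{jl}b]\Pi_l-iT[\partial_{y_l}(Q_{jl}b)]\Big).\tag{2.4}$$

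**General amplitudes.** Let $\mathcal A^m$ consist of the smooth $b$ with $|\partial^\alpha b|\le C_\alpha\langle z\rangle^m$ for all $\alpha$. We say that amplitudes converge *boundedly* if they are bounded in some $\mathcal A^m$ and converge locally uniformly with all derivatives.

We have $\eta\in\mathcal A^1$ and $|\eta|\ge|z|/\tau$, so $(1+|\eta|^2)^{-1}\in\mathcal A^{-2}$. Write
$$b=\frac{b}{1+|\eta|^2}+\sum_l\eta_l\frac{\eta_lb}{1+|\eta|^2},$$
apply (2.3), and repeat. After $M$ steps,
$$T[b]=\sum_{|w|\le M}T[L_wb]\Pi^w,$$
where the differential operators $L_w$ map $\mathcal A^m$ continuously into $\mathcal A^{m-M}$.

For $M>m+d$ the right side converges absolutely. It defines $T[b]f$ for all $b\in\mathcal A^m$ and $f\in\mathcal H^\infty$. Bounded convergence of amplitudes implies locally uniform convergence of $T[b]f$, so (2.3) and (2.4) remain valid. By Young's inequality and (2.4), $T[b]$ is continuous on $\mathcal H^\infty$. We set
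$$T_\tau=T[e^{-i\tau\bar V}].$$

**Lemma 2.1.** For $f\in\mathcal H^\infty$, the limit (1.1) exists and equals $T_{\tau_n}\cdots T_{\tau_1}f(x)$.

*Proof.* Fix $x$ and $\Delta$, and let $X=(x_0,\dots,x_{n-1})$. Let $z_j,B_j^\pm,S_j$ be the quantities above for the step $(x_j,x_{j-1},\tau_j)$, and let $\Sigma=\sum_jS_j$. By (2.1),
$$g_0:=\nabla_{x_0}\Sigma+a(x_0)=-(I-\tau_1B_1^-)\frac{z_1}{\tau_1},$$
$$g_j:=\nabla_{x_j}\Sigma=(I+\tau_jB_j^+)\frac{z_j}{\tau_j}-(I-\tau_{j+1}B^-_{j+1})\frac{z_{j+1}}{\tau_{j+1}}\qquad(1\le j<n).$$
Induction on $j$ gives $|z_j|\le C|g|$, where $g=(g_0,\dots,g_{n-1})$. Hence $\langle X\rangle\le C\langle g\rangle$. Also $g$ and all its derivatives are $O(\langle X\rangle)$.

We can therefore integrate by parts as above, with $g$ in place of $\eta$. We use $\Pi$ in the variable $x_0$ and $-i\nabla$ in the other variables. Each step gains a factor $\langle X\rangle^{-1}$, and all $\Pi^wf$ are bounded.

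Consequently the integral in (1.1), as a functional of the cutoff, extends to a functional $J$ on $C_b^\infty(\mathbb R^{nd})$ that is continuous under bounded convergence. Thus (1.1) equals $J(1)$. To evaluate it, take the cutoff $\prod_j\omega(\delta_jx_j)$ and let $\delta_0,\delta_1,\dots,\delta_{n-1}$ tend to zero in this order. ∎

## 3. Estimates in $L^2$

We use the Calderón–Vaillancourt theorem [CV] in the following form. There is $N_0=N_0(d)$ such that, for $\sigma\in C_b^\infty(\mathbb R^{3d})$, the operator
$$\mathrm{Op}_\tau(\sigma)f(y')=(2\pi\tau)^{-d}\iint e^{i(y'-y)\cdot\zeta/\tau}\sigma(y',y,\zeta)f(y)\,dy\,d\zeta$$
has norm at most $C\max(1,\tau)^{N_0}\|\sigma\|_{C^{N_0}}$. The dependence on $\tau$ follows from the substitution $\zeta=\tau\xi$.

**Lemma 3.1.** There is $\varepsilon_0(d)>0$ with the following property. Let $\psi\in C_b^\infty(\mathbb R^{2d})$ be real, with
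$$\varepsilon:=\max_{2\le|\alpha|\le N_0+2}\|\partial^\alpha\psi\|_\infty\le\varepsilon_0 .$$
For $b\in C_b^\infty$, let $I[b]$ have kernel $(2\pi i\tau)^{-d/2}e^{i(|z|^2/2+\psi)/\tau}b$. Then
$$\|I[b]\|\le C\max(1,\tau)^{N_0}\|b\|_{C^{N_0}},$$
and $\|I[1]\|\le1+C\varepsilon$ if $\tau\le1$.

*Proof.* With $\Psi=|z|^2/2+\psi$ we have $\Psi(x,y)-\Psi(x,y')=(y'-y)\cdot\zeta$, where
$$\zeta=x-\frac{y+y'}2-\int_0^1\nabla_y\psi(x,y+r(y'-y))\,dr .$$
For small $\varepsilon_0$, the contraction principle shows that $x\mapsto\zeta$ is a global diffeomorphism. Its inverse $X(y',y,\zeta)$ has uniformly bounded derivatives of orders $1,\dots,N_0+1$. Its Jacobian $D=\det\partial_\zeta X$ satisfies $\|D-1\|_{C^{N_0}}\le C\varepsilon$.

Let $f\in C_c^\infty$. In $\|I[b]f\|^2$, insert a cutoff $\omega(\delta x)^2$, change variables from $x$ to $\zeta$, and let $\delta\to0$. This gives
$$\|I[b]f\|^2=\langle\mathrm{Op}_\tau(\sigma)f,f\rangle,\qquad\sigma=\overline{b(X,y')}\,b(X,y)\,D .$$
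Both claims follow, since $\mathrm{Op}_\tau(1)$ is the identity. ∎

Fix an integer $N\ge\max(N_0,d+2)$. Define
$$|b|_N=\sum_{|\alpha|\le N}\frac{\|\partial^\alpha b\|_\infty}{\alpha!},\qquad \mathcal N(f)=\|f\|+\tau^{2N-3d/2}\|f\|_{(N)} .$$
The norm $|\cdot|_N$ is submultiplicative, and $|1|_N=1$.

**Lemma 3.2.** There are $C,c_0>0$ and $\tau_0\in(0,1]$ such that the following hold for $\tau\le\tau_0$, $1\le R\le c_0/\tau$, $b\in C_b^\infty$ and $f\in\mathcal H^\infty$.

(a) $\|T[\chi(z/R)b]\|\le C|b|_N$ and $\|T[\chi(z/R)]\|\le1+C\tau R$.

(b) If $b=0$ for $|z|\le r$, where $r\ge1$, then $\|T[b]f\|\le C\tau^{N-d/2}r^{d-N}|b|_N\|f\|_{(N)}$.

(c) $\|T[b]f\|\le C|b|_N\,\mathcal N(f)$.

(d) $\|T[1]f\|\le(1+C\tau R)\|f\|+C\dfrac\tau R\max_{|w|\le1}\mathcal N(\Pi^wf)$.

*Proof.* (a) Let $\theta_c(x)=R^{-d/2}\theta((x-c)/R)$. Then
$$\int\theta_c(x)\theta_c(y)\,dc=\chi(z/R),\qquad \int\|\theta_cf\|^2dc=\|f\|^2 .$$
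By Cauchy–Schwarz, any measurable family of operators $A_c$ satisfies
$$\Big\|\int\theta_cA_c\theta_c\,dc\Big\|\le\sup_c\|A_c\|.\tag{3.1}$$

Let $\Gamma^c(x,y)=\Gamma(x,y)-\Gamma(x,c)+\Gamma(y,c)$. This is the line integral of $a^c$. For $|x-c|,|y-c|\le2R$ it is $O(R^2)$, and by (2.1) all its derivatives of positive order are $O(R)$. Hence
$$\psi_c=\tau\,\Gamma^c(x,y)\,\omega\Big(\frac{x-c}R\Big)\,\omega\Big(\frac{y-c}R\Big)$$
satisfies the hypothesis of Lemma 3.1 with $\varepsilon\le C\tau R$, if $c_0$ is small. Let $I_c[b]$ be the corresponding operator. Comparing kernels gives
$$T[\chi(z/R)b]=\int\theta_c\,e^{i\Gamma(\cdot,c)}I_c[b]e^{-i\Gamma(\cdot,c)}\,\theta_c\,dc .$$
Now apply (3.1).

(b) On $|z|\ge1$, the functions $h_l=\tau\eta_l/|\tau\eta|^2$ and all their derivatives are $O(|z|^{-1})$, uniformly for $\tau\le1$. We have $b=\tau\sum_l\eta_lh_lb$. Using this and (2.3) $N$ times, we obtain
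$$T[b]=\tau^N\sum_{|w|\le N}T[b_w]\Pi^w,\qquad |b_w|\le C|b|_N|z|^{-N}1_{|z|\ge r}.$$
Young's inequality gives (b).

(c) Choose $\chi_0\in C_c^\infty(\{\chi>1/2\})$ equal to 1 on a ball $|z|\le r_0$. Take $R=c_0/\tau$ and $\tau_0\le\min(c_0,c_0r_0)$. Since $\chi_0=\chi\cdot(\chi_0/\chi)$, part (a) applies to $\chi_0(z/R)b$. Part (b) applies to $(1-\chi_0(z/R))b$, with $r=r_0c_0/\tau$.

(d) Write $1-\chi(z)=\sum_jz_j\chi_j(z)$, where $\chi_j(z)=-\int_0^1\partial_j\chi(rz)\,dr$ lies in $C_b^\infty$. Since $z=\tau(I-\tau B^-)^{-1}\eta$, we get
$$1-\chi(z/R)=\frac\tau R\sum_l\eta_lb_l,$$
with $b_l$ bounded in $C_b^\infty$ uniformly in $\tau$ and $R$. Apply (2.3) and (c) to this part, and (a) to $\chi(z/R)$. ∎

## 4. Stability in Gevrey norms

We use formal series $h=\sum_kh_kX^k/k!$ with $h_k\ge0$, and write $\ll$ for coefficientwise inequality. Put
$$\langle h\rangle_\rho=\sum_k\frac{h_k\rho^k}{k!^s},\qquad M_k=k!^s\rho^{-k},\qquad\phi=\sum_kM_k\frac{X^k}{k!}.$$
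Since $\binom kj\le\binom kj^s$, the norm $\langle\cdot\rangle_\rho$ is submultiplicative, and
$$(h\phi)^{(k)}(0)=\sum_j\binom kjh_jM_{k-j}\le\langle h\rangle_\rho M_k.\tag{4.1}$$
Leibniz's rule also gives, for any two such series $P$ and $h$,
$$\big(P\,h^{(k)}\big)'\ll(Ph)^{(k+1)}.\tag{4.2}$$

**Lemma 4.1.** Let $s\ge1$. If $a\in G_b^s$ and $e^{\sigma|\xi|^{1/s}}\hat f\in L^2$ for some $\sigma>0$, then $f\in\mathcal G^s_a$.

*Proof.* Associate with a function $g$ the series $h_g$ with coefficients $\max_{|\alpha|=k}\|\partial^\alpha g\|$. Let $A$ have coefficients $\max_{j,|\alpha|=k}\|\partial^\alpha a_j\|_\infty$, and let $P=1+\int_0^XA$. For small $\rho$ we have $h_f\ll C\phi$ and $\langle P\rangle_\rho<\infty$. Moreover
$$h_{\Pi_jg}\ll h_g'+Ah_g\ll(Ph_g)'.$$
By (4.2) and (4.1), $\|\Pi^wf\|\le C(P^k\phi)^{(k)}(0)\le C\langle P\rangle_\rho^kM_k$ for $|w|=k$. ∎

The next proposition is the main estimate. From now on $1\le s<2$, and $N$ is so large that
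$$2N-3d/2\ge sN+1.\tag{4.3}$$

**Proposition 4.2.** Let $B,V\in G_b^s$. There are $C_*,\rho_0,\tau_*>0$ such that, for $0<\rho\le\rho_0$ and $0<\tau\le\min(\tau_*,\rho^N)$,
$$|||T_\tau f|||_{\rho e^{-C_*\tau}}\le\exp\big(C_*\tau\rho^{-1/(2-s)}\big)\,|||f|||_\rho .$$

*Proof.* Constants below do not depend on $\rho$, $\tau$ or $k$. We take $\rho_0\le1$ and $\tau_*\le\tau_0$, and assume $|||f|||_\rho=1$.

*Step 1: majorants for amplitudes.* Let $[b]$ be the series with coefficients $\max|D_1\cdots D_kb|_N$. The maximum is over all choices of the $D_i$ among the operators $\partial_{x_j}+\partial_{y_j}$ and $\partial_{y_j}$. Then
$$[b_1b_2]\ll[b_1][b_2],\qquad [D_ib]\ll[b]'.$$
For small $\rho_0$, the function $\bar V$ and the entries of $B^\pm$ are finite in the submultiplicative norm $\langle[\,\cdot\,]\rangle_{\rho_0}$. For small $\tau_*$ we may therefore sum the Neumann series for $Q$ and the exponential series. This produces a series $q$ with
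$$\sum_l[Q_{jl}]\ll q\quad\text{for all }j,\qquad[e^{-i\tau\bar V}-1]\ll\tau q,\qquad\langle q\rangle_{\rho_0}\le K,$$
where $K$ does not depend on $\tau\le\tau_*$. Put $P=1+\tau q$.

*Step 2: commuting derivatives through $T_\tau$.* Give a finite list of terms $T[b]\Pi^v$ the weight $\sum[b]\phi^{(|v|)}$. The list
$$T_\tau=T[1]+T[e^{-i\tau\bar V}-1]$$
has weight $\ll P\phi$. By (2.4), applying $\Pi_j$ to a term $T[b]\Pi^v$ produces a list of weight
$$\ll P[b]\phi^{(|v|+1)}+(P[b])'\phi^{(|v|)}=\big(P[b]\phi^{(|v|)}\big)'.$$
Let $|w|=k$. By induction and (4.2), $\Pi^wT_\tau$ is a list of terms with $|v|\le k$ and of total weight $\ll(P^{k+1}\phi)^{(k)}$.

One of these terms is $T[1]\Pi^w$, whose weight is exactly $\phi^{(k)}$. Remove it, evaluate at $X=0$, and use (4.1). We obtain
$$\Pi^wT_\tau=T[1]\Pi^w+\sum_\iota T[b_\iota]\Pi^{v_\iota},\qquad\sum_\iota|b_\iota|_NM_{|v_\iota|}\le\big((1+K\tau)^{k+1}-1\big)M_k.\tag{4.4}$$

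*Step 3: the remainder.* For $|v|=j$ we have
$$\|\Pi^vf\|_{(N)}\le M_{j+N}\le M_j\rho^{-N}(j+N)^{sN}.$$
Using (4.3) and $\tau\le\rho^N$,
$$\mathcal N(\Pi^vf)\le M_j\big(1+(\tau(j+N))^{sN}\big)\le Ce^{\tau j}M_j.\tag{4.5}$$
Put $Y=\tau(k+1)$. Lemma 3.2(c), (4.4) and (4.5) give
$$\sum_\iota\|T[b_\iota]\Pi^{v_\iota}f\|\le Ce^{Y}(e^{KY}-1)M_k\le CYe^{CY}M_k .$$

*Step 4: the main term.* If $Y>c_0$, Lemma 3.2(c) and (4.5) give
$$\|T[1]\Pi^wf\|\le Ce^YM_k\le(C/c_0)Ye^YM_k .$$
If $Y\le c_0$, apply Lemma 3.2(d) with $R=k+1$. Since $M_{k+1}=M_k(k+1)^s/\rho$, this gives
$$\|T[1]\Pi^wf\|\le M_k\big(1+CY+C\tau(k+1)^{s-1}\rho^{-1}\big).$$
Distinguishing whether or not $(k+1)^{2-s}\ge\rho^{-1}$, we find
$$(k+1)^{s-1}\rho^{-1}\le(k+1)+\rho^{-1/(2-s)} .$$

In both cases, adding Step 3 and using $1+xe^x\le e^{2x}$ for $x\ge0$,
$$\|\Pi^wT_\tau f\|\le M_k\big(1+CYe^{CY}+C\tau\rho^{-1/(2-s)}\big)\le M_k\exp\big(C_*\tau k+C_*\tau\rho^{-1/(2-s)}\big).$$
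This is the claim. ∎

## 5. Proofs of Theorem 1 and Proposition 4

**Lemma 5.1 (consistency).** Let $B,V\in C_b^\infty$. Let $\vartheta$ be either the constant 1, or an even function in $C_c^\infty(\mathbb R^d)$ with $\vartheta(0)=1$. Put $e_\vartheta=-\frac12\sum_j\partial_j^2\vartheta(0)$. For every $m$ there are $m'$ and $C$ such that, for $\tau\le\tau_0$ and $g\in\mathcal H^\infty$,
$$\big\|T[\vartheta(z)e^{-i\tau\bar V}]g-g+i\tau(H+e_\vartheta)g\big\|_{(m)}\le C\tau^2\|g\|_{(m')}.$$

*Proof.* First let $\vartheta$ have compact support. Put $W(z)g(x)=e^{i\Gamma(x,x-z)}g(x-z)$. By (2.1), with $B^\pm$ evaluated at $(x,x-z)$,
$$\partial_{z_j}W=-iW\Pi_j-i(B^-z)_jW,\qquad\Pi_jW=W\Pi_j+((B^++B^-)z)_jW.$$
Hence the compactly supported function
$$U(z)=\vartheta(z)e^{-i\tau\bar V(\cdot,\,\cdot-z)}W(z)g$$
satisfies $\|\partial_z^\alpha U(z)\|_{(m)}\le C\|g\|_{(m+|\alpha|)}$. Since $B_{jj}^-=0$, we also have $\partial_{z_j}^2W(0)=-\Pi_j^2$.

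Let $\hat U(\xi)=\int e^{-iz\cdot\xi}U(z)\,dz$. Fresnel's formula gives
$$T[\vartheta e^{-i\tau\bar V}]g=(2\pi)^{-d}\int e^{-i\tau|\xi|^2/2}\hat U(\xi)\,d\xi=U(0)+\frac{i\tau}2\sum_j\partial_j^2U(0)+O(\tau^2).$$
The $(m)$-norm of the error is at most
$$C\tau^2\int|\xi|^4\|\hat U(\xi)\|_{(m)}\,d\xi\le C\tau^2\|g\|_{(m+d+5)}.$$
Finally,
$$U(0)=g-i\tau Vg+O(\tau^2),\qquad \sum_j\partial_j^2U(0)=-\sum_j\Pi_j^2g-2e_\vartheta g+O(\tau).$$
This proves the compactly supported case.

For $\vartheta=1$, write $1=\omega+(1-\omega)$ and note that $e_\omega=0$. The amplitude $(1-\omega(z))e^{-i\tau\bar V}$ vanishes for $|z|\le1$, and (2.4) preserves this property. By Lemma 3.2(b), its contribution is at most $C\tau^{N-d/2}\|g\|_{(m+N)}$, and $N-d/2\ge2$. ∎

**Proof of Theorem 1.** Existence is Lemma 2.1. Choose $\rho\le\rho_0$ with $|||f|||_\rho<\infty$. Put
$$\rho_*=\rho e^{-C_*t_*},\qquad \delta_0=\min(\tau_*,\rho_*^N),\qquad f_j=T_{\tau_j}\cdots T_{\tau_1}f .$$
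Apply Proposition 4.2 successively with the radii $\rho e^{-C_*t_j}$. This gives
$$|||f_j|||_{\rho_*}\le\exp\big(C_*t_*\rho_*^{-1/(2-s)}\big)|||f|||_\rho .$$
So every norm $\|f_j\|_{(m)}$ is bounded independently of $j$ and $\Delta$.

The spectral theorem gives $\|H^m(e^{-i\tau H}-1+i\tau H)g\|\le\tau^2\|H^{m+2}g\|$. Together with Lemma 5.1, this yields
$$\|H^m(T_{\tau_j}-e^{-i\tau_jH})f_{j-1}\|\le C_m\tau_j^2 .$$
Now
$$F_\Delta f-e^{-itH}f=\sum_{j=1}^ne^{-i(t-t_j)H}(T_{\tau_j}-e^{-i\tau_jH})f_{j-1}.$$
Hence $\|H^m(F_\Delta f-e^{-itH}f)\|\le C_mt_*|\Delta|$ for every $m\ge0$. The uniform bound follows from (2.2). ∎

**Proof of Proposition 4.** The function $\chi$ is even, $\chi(0)=1$ and $e_\chi=\|\nabla\theta\|^2/2$. The modified integral is $\tilde T_{t/n}^{\,n}f$, where
$$\tilde T_\tau=e^{i\tau e_\chi}T[\chi(z)e^{-i\tau\bar V}].$$
Since $|e^{-i\tau\bar V}-1|_N=O(\tau)$, Lemma 3.2(a) with $R=1$ gives $\|\tilde T_\tau\|\le1+C\tau$. Lemma 5.1 gives $(\tilde T_\tau g-g)/\tau\to-iHg$ on the core $C_c^\infty$. Chernoff's product formula [EN, §III.5] completes the proof. ∎

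## 6. Proof of Theorem 2

The mechanism is a resonance. At momentum of order $\tau^{-2}$ in the direction $x_2$, consider paths that advance by about one period in $x_1$ at each step. For these paths the field changes the mass in the exponent, but not in the normalizing constant. We detect the resulting growth for imaginary time steps and transfer it to real ones.

For this potential, $\mathcal H^\infty$ is the usual Sobolev space $H^\infty$, and $X_\sigma\subset\mathcal G_a^2$ by Lemma 4.1. Fourier transforms in this section are unitary.

### Step 1: reduction to one dimension

For $x,y\in\mathbb R$ let
$$m(x,y)=\frac{\sin x-\sin y}{x-y}=\int_0^1\cos(y+r(x-y))\,dr .$$
Then $m\in C_b^\infty$ and $|m|\le1$. The magnetic line integral is $\lambda(x_2-y_2)\,m(x_1,y_1)$.

Let $\tilde f(x_1,\xi')$ be the Fourier transform in $(x_2,\dots,x_d)$, and write $p=\xi_2$. For Schwartz functions, Fresnel's formula gives
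$$\widetilde{T_\tau f}(\cdot,\xi')=e^{-i\tau|\xi'|^2/2}A_{\tau,p}\tilde f(\cdot,\xi'),\tag{6.1}$$
where $A_{\tau,p}$ is the operator on the line with kernel
$$(2\pi i\tau)^{-1/2}\exp i\Big(\frac{(x-y)^2}{2\tau}+\tau\lambda p\,m-\frac{\tau\lambda^2m^2}2\Big).$$

Let $\kappa>0$ be a small absolute constant. Put
$$L=2\pi,\qquad\epsilon=2\kappa/L^2,\qquad G(x)=Lx+\frac\kappa L\sin x,$$
$$\nu(x,y)=1-\epsilon\big(m(x,y)-m(x+L,y)\big),\qquad\Phi(x,y)=\tfrac12(x-y)^2\nu(x,y).$$
With $u=x-y$ we have
$$m(x,y)-m(x+L,y)=\frac{L(\sin x-\sin y)}{u(u+L)}.$$
This gives the exact identity
$$\tfrac12(x+L-y)^2+\kappa\,m(x+L,y)=\Phi(x,y)+G(x)-G(y)+\tfrac12L^2.\tag{6.2}$$
In particular,
$$\Phi-\tfrac12u^2=\kappa\,m(x+L,y)-\frac\kappa L(\sin x-\sin y).$$

We fix $\kappa$ so small that $\epsilon\le1/4$ and that Lemma 3.1 applies both to $\psi=\Phi-u^2/2$ and to $\psi=\kappa m$. Then
$$\tfrac12\le\nu\le\tfrac32,\qquad\nu(x,x)=1-\epsilon\cos x .$$
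Put $\mu=(1-\epsilon)^{-1/2}>1$.

For $\beta$ in $\Omega=\{\operatorname{Im}\beta\ge0,\ |\beta|\ge1\}$, let $K_\beta$ have kernel
$$\Big(\frac\beta{2\pi i}\Big)^{1/2}e^{i\beta\Phi(x,y)}b_\beta(x,y),\qquad b_\beta=\exp\Big(-\frac{i\lambda^2m(x+L,y)^2}{2\beta}\Big).$$
Let $\mathsf Sh(x)=h(x+L)$. This shift commutes with $A_{\tau,p}$. For $\beta=1/\tau\ge1$ and $p_\tau=\kappa/(\lambda\tau^2)$, identity (6.2) gives
$$\mathsf S^nA_{\tau,p_\tau}^n=e^{in\beta L^2/2}\,e^{i\beta G}K_\beta^n\,e^{-i\beta G}.\tag{6.3}$$

### Step 2: complex time steps

Let $g(x)=e^{-x^2/2}$.

**Lemma 6.1.**

(i) $K_\beta$ is uniformly bounded and strongly continuous on $\Omega$, and holomorphic in its interior.

(ii) If $\operatorname{Im}\zeta>0$, then $\limsup_n\|K_{n\zeta}\|\le\mu$.

(iii) $\liminf_n\langle K_{in}^ng,g\rangle^{1/n}\ge\mu$.

*Proof.* (i) Let $K_\beta[b]$ be the same operator with a fixed amplitude $b\in C_b^\infty$. For $h_1,h_2\in C_c^\infty$, consider
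$$\beta\longmapsto\Big(\frac\beta{\beta+i}\Big)^{N_0}\langle K_\beta[b]h_1,h_2\rangle .$$
This function is holomorphic in the upper half-plane and continuous on its closure. It is $O(|\beta|^{1/2})$ because $\Phi\ge0$.

On the real line it is bounded by $C\|b\|_{C^{N_0}}\|h_1\|\|h_2\|$. This follows from Lemma 3.1, using complex conjugation for $\beta<0$. By Phragmén–Lindelöf, the same bound holds in the half-plane.

Thus $\|K_\beta[b]\|\le C\|b\|_{C^{N_0}}$ on $\Omega$. Taking $b=b_\beta$ proves uniform boundedness. Holomorphy follows, because the matrix elements between test functions are holomorphic.

For $h\in C_c^\infty$, one integration by parts in $y$ gives $K_\beta h(x)=O(\langle x\rangle^{-1})$, locally uniformly in $\beta\in\Omega$. Here we use $\partial_y\Phi=y-x+O(1)$ and $\partial_y^2\Phi=O(1)$. Dominated convergence now gives strong continuity.

(ii) Let $\beta=n\zeta$. Let $C_c$ be convolution with $(\beta/2\pi i)^{1/2}e^{i\beta\nu(c,c)u^2/2}$. Its Fourier multiplier is
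$$\nu(c,c)^{-1/2}e^{-i\xi^2/(2\beta\nu(c,c))},$$
so $\|C_c\|\le\mu$. Take the one-dimensional $\theta_c$ as in (3.1), at scale $R=n^{-1/4}$. Then $\|\int\theta_cC_c\theta_c\,dc\|\le\mu$.

We have $|1-\chi(u/R)|\le C|u|/R$ and $|b_\beta-1|\le C/n$. Where $\theta_c(x)\theta_c(y)\ne0$, we also have $|\nu(x,y)-\nu(c,c)|\le CR$. So the kernel of $K_\beta-\int\theta_cC_c\theta_c\,dc$ is bounded by
$$C_\zeta\sqrt n\,e^{-nu^2\operatorname{Im}\zeta/4}\big(|u|/R+1/n+nRu^2\big).$$
Its integral in $u$ is $O(n^{-1/4})$. Young's inequality proves (ii).

(iii) The kernel of $K_{in}$ is positive. Let $I=[-\delta,\delta]$ and $\nu_\delta=\max_{I\times I}\nu$. On $I\times I$ the kernel is at least
$$e^{-\lambda^2/2n}\,\nu_\delta^{-1/2}\cdot\Big(\frac{n\nu_\delta}{2\pi}\Big)^{1/2}e^{-n\nu_\delta u^2/2}.$$
The last two factors form the Brownian transition density at time $1/(n\nu_\delta)\le2/n$. Restricting all integrations to $I$, we get
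$$\langle K_{in}^ng,g\rangle\ge e^{-\lambda^2/2-\delta^2}\,\nu_\delta^{-n/2}\int_I\mathbb P_x(\text{Brownian motion stays in }I\text{ up to time }2)\,dx .$$
The integral is positive and does not depend on $n$. Finally, $\nu_\delta\to1-\epsilon$ as $\delta\to0$. ∎

### Step 3: return to real time steps

**Lemma 6.2.** For almost every $t>0$, $\limsup_n|\langle K_{n/t}^ng,g\rangle|^{1/n}\ge\mu$.

*Proof.* On $n^{-1}\Omega$ define
$$v_n(\zeta)=\frac1n\log|\langle K_{n\zeta}^ng,g\rangle|-\log\mu .$$
By Lemma 6.1(i), these functions are upper semicontinuous, subharmonic in the interior, and bounded above by one constant $C_1>0$. By (ii) and (iii),
$$\limsup_nv_n(\zeta)\le0\quad(\operatorname{Im}\zeta>0),\qquad\liminf_nv_n(i)\ge0.\tag{6.4}$$

Suppose the lemma is false. Then there are $\delta>0$, $n_0$ and a compact set $E\subset(0,\infty)$ of positive measure such that $v_n\le-\delta$ on $E$ for all $n\ge n_0$.

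Take an upper half-disc $D$ whose closed diameter contains $E$ and lies in $(0,\infty)$. Let $h$ be the harmonic measure of $E$ in $D$. For large $n$, the two-constants theorem gives
$$v_n\le-\delta h+C_1(1-h)\quad\text{in }D.$$
Since $E$ has positive measure, $\sup_Dh=1$. Hence there is a non-empty open set $O\subset D$ on which $v_n\le-\delta/2$ for all large $n$.

Choose a disc $D'$ containing $i$, with closure in the open upper half-plane, whose boundary meets $O$. A suitable hyperbolic disc centred at $i$ will do. On $\partial D'$ we have $\limsup v_n\le0$ everywhere, and $\limsup v_n\le-\delta/2$ on an arc. Poisson's inequality and Fatou's lemma give $\limsup_nv_n(i)<0$. This contradicts (6.4). ∎

### Step 4: construction of the data

Fix $t$ as in Lemma 6.2; constants may now depend on $t$ and $\lambda$. Put
$$\tau=t/n,\qquad\beta=n/t,\qquad c=\tfrac15\log\mu,\qquad g_n=e^{i\beta G}g,$$
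$$Z_n(p)=\langle\mathsf S^nA_{\tau,p}^ng_n,g_n\rangle .$$
By (6.3), $|Z_n(p_\tau)|\ge e^{4cn}$ for infinitely many $n$. We consider only large such $n$.

For complex $p$ with $|p-p_\tau|\le n$, the operator $A_{\tau,p}$ has the form in Lemma 3.1, with
$$\psi=\kappa m,\qquad b=\exp i\big(\tau\lambda(p-p_\tau)m-\tau\lambda^2m^2/2\big).$$
This amplitude is holomorphic in $p$ and uniformly bounded in $C^{N_0}$. Hence $Z_n$ is holomorphic on that disc, and $|Z_n|\le C^n$ there.

By Cauchy's estimates, the Taylor polynomial of $Z_n$ of degree $n$ at $p_\tau$ approximates $Z_n$ on $|p-p_\tau|\le1$ with error at most $(C/n)^n$. A polynomial $P$ of degree at most $n$ satisfies
$$|P(0)|\le(n+1)\|P\|_{L^2(-1,1)},$$
as one sees by expanding it in Legendre polynomials. Let $Q_n=(p_\tau,0,\dots,0)+[-1,1]^{d-1}$, and regard $Z_n$ as a function of $\xi'$. We conclude that
$$\|Z_n\|_{L^2(Q_n)}\ge e^{3cn}.$$

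Define $f_n$ by
$$\tilde f_n(x_1,\xi')=g_n(x_1)\,e^{it|\xi'|^2/2}\,\frac{\overline{Z_n(p)}\,1_{Q_n}(\xi')}{\|Z_n\|_{L^2(Q_n)}},$$
and put $\psi_n=F_{t,n}f_n=T_\tau^nf_n$.

The operators $A_{\tau,p}$ are uniformly bounded for $\xi'\in Q_n$. By density, (6.1) therefore holds for all elements of $H^\infty$ with $\xi'$-support in $Q_n$, and it can be iterated. Thus $\tilde\psi_n$ has $\xi'$-support in $Q_n$, and
$$\int_{Q_n}\langle\mathsf S^n\tilde\psi_n(\cdot,\xi'),g_n\rangle\,d\xi'=\|Z_n\|_{L^2(Q_n)}\ge e^{3cn}.$$

By Cauchy–Schwarz, the left side is at most $C\|\psi_n\|$. By Fourier inversion it also equals
$$(2\pi)^{(d-1)/2}\int\psi_n(x_1+nL,0)\,\overline{g_n(x_1)}\,dx_1,$$
which is at most $C\sup_{x_1}|\psi_n(x_1,0)|$.

Translations by multiples of $2\pi$ in $x_1$ commute with $T_\tau$ and preserve all our norms. After such a translation of $f_n$ we have
$$\|\psi_n\|\ge C^{-1}e^{3cn},\qquad\max_{|x|\le\pi}|\psi_n(x)|\ge C^{-1}e^{3cn}.\tag{6.5}$$

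It remains to estimate $f_n$. Since $\operatorname{Im}G$ is bounded on the strip $|\operatorname{Im}x|\le1$, a contour shift gives $\|e^{|\xi_1|}\hat g_n\|\le e^{Cn}$. On $Q_n$ we have $|\xi'|^{1/2}\le Cn$, because $p_\tau=\kappa n^2/(\lambda t^2)$. Hence $\|f_n\|_{X_1}\le e^{Cn}$, while $\|f_n\|=\|g\|$. For a sufficiently small $\sigma>0$, Hölder's inequality gives
$$\|f_n\|_{X_\sigma}\le\|f_n\|^{1-\sigma}\|f_n\|_{X_1}^\sigma\le Ce^{cn}.$$

By Section 2, each operator $e^{-cn}F_{t,n}$ is bounded from $X_\sigma$ to $L^2$ and from $X_\sigma$ to $C(\{|x|\le\pi\})$. By (6.5), both sequences of operator norms are unbounded. The Banach–Steinhaus theorem gives two dense $G_\delta$ sets in $X_\sigma$, and their intersection is the set required in Theorem 2. ∎

## 7. Proof of Theorem 3

Fix $\Lambda>0$ and let $\lambda\in\mathbb C$, $|\lambda|\le\Lambda$. Write $2H_\lambda=-\nabla^2+W_\lambda$, where
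$$W_\lambda=2i\lambda\,a\cdot\nabla+i\lambda\operatorname{div}a+\lambda^2|a|^2+2\lambda V .$$
Choose $r\ge1$ so that $f$ and the coefficients of $W_\lambda$ have Fourier support in the ball of radius $r$.

**An entire solution of the wave equation.** Expand $(2H_\lambda)^kf$ into $2^k$ words. In a word with $j$ factors $W_\lambda$, all intermediate functions have Fourier support in the ball of radius $r_j=(j+1)r$. So, for every $A>0$, the norm of this word is at most
$$r_j^{2(k-j)}(C_\Lambda r_j)^j\|f\|\le(2k)!\,A^{-2k}\,e^{Ar_j}(C_\Lambda/r_j)^j\|f\| .$$
The factor $e^{Ar_j}(C_\Lambda/r_j)^j$ is bounded in $j$. Hence
$$\|(2H_\lambda)^kf\|\le C_{A,\Lambda}\,(2k)!\,(2/A^2)^k .$$
The same bound holds in $H^2$, up to a factor $Cr_k^2$. Since $A$ and $\Lambda$ are arbitrary,
$$u(\zeta,\lambda)=\sum_{k\ge0}\frac{(-1)^k\zeta^{2k}}{(2k)!}(2H_\lambda)^kf$$
is an entire $H^2$-valued function on $\mathbb C^2$. It satisfies $\partial_\zeta^2u=\nabla^2u-W_\lambda u$.

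**Growth on horizontal lines.** On a line $\zeta=\xi+i\beta$, the energy $E=\|\partial_\zeta u\|^2+\|\nabla u\|^2+\|u\|^2$ satisfies
$$\Big|\frac{dE}{d\xi}\Big|=2\big|\operatorname{Re}\langle u-W_\lambda u,\partial_\zeta u\rangle\big|\le2\varkappa E .$$
The constant $\varkappa$ depends on $\Lambda$ but not on $\beta$. We take it so large that $\varkappa^2\ge2\Lambda\|V\|_\infty$. Then
$$\|u(\xi+i\beta,\lambda)\|\le C_{\beta,\Lambda}e^{\varkappa|\xi|}.$$

**Transmutation.** Choose $\beta>\varkappa t$. Let $\mathcal C$ be the contour that runs from $0$ to $i\beta$ and then horizontally to $i\beta+\infty$. On the horizontal part, $|e^{i\zeta^2/2t}|=e^{-\xi\beta/t}$. Hence
$$\Psi(\lambda)=\frac2{\sqrt{2\pi it}}\int_{\mathcal C}e^{i\zeta^2/2t}u(\zeta,\lambda)\,d\zeta$$
converges uniformly and is holomorphic for $|\lambda|<\Lambda$.

For $k\in\mathbb C$ with $|\operatorname{Im}k|\le\varkappa$, we may deform $\mathcal C$ to the ray $e^{i\pi/4}\mathbb R_+$ in the following scalar integral. The resulting Gaussian integral gives
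$$\frac2{\sqrt{2\pi it}}\int_{\mathcal C}e^{i\zeta^2/2t}\cos(k\zeta)\,d\zeta=e^{-itk^2/2}.\tag{7.1}$$

Now let $\lambda$ be real, so that $2H_\lambda$ is self-adjoint and bounded below by $-\varkappa^2$. Let $P$ be a spectral projection of $H_\lambda$ onto a bounded interval. Then
$$Pu(\zeta,\lambda)=\cos\big(\zeta\sqrt{2H_\lambda}\big)Pf,$$
and (7.1) gives $P\Psi(\lambda)=Pe^{-itH_\lambda}f$. Therefore $\Psi(\lambda)=e^{-itH_\lambda}f$ on $(-\Lambda,\Lambda)$. Since $\Lambda$ is arbitrary, Theorem 3 follows. ∎

## References

[ACM] S. Albeverio, N. Cangiotti, S. Mazzucchi, *A rigorous mathematical construction of Feynman path integrals for the Schrödinger equation with magnetic field*, Comm. Math. Phys. 377 (2020); arXiv:1907.11928.

[AF] K. Asada, D. Fujiwara, *On some oscillatory integral transformations in $L^2(\mathbb R^n)$*, Japan. J. Math. 4 (1978).

[CV] A. P. Calderón, R. Vaillancourt, *A class of bounded pseudo-differential operators*, Proc. Nat. Acad. Sci. USA 69 (1972).

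[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[FT] D. Fujiwara, T. Tsuchida, *The time slicing approximation of the fundamental solution for the Schrödinger equation with electromagnetic fields*, J. Math. Soc. Japan 49 (1997).

[Fu] S. Fukushima, *Time-slicing approximation of Feynman path integrals on compact manifolds*, arXiv:2009.13281.

[He] M. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. 58 (1983).

[I1] W. Ichinose, *On the formulation of the Feynman path integral through broken line paths*, Comm. Math. Phys. 189 (1997).

[I2] W. Ichinose, *On convergence of the Feynman path integral formulated through broken line paths*, Rev. Math. Phys. 11 (1999).

[I3] W. Ichinose, *Notes on the Feynman path integral for the Dirac equation*, arXiv:1705.04040.

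[I4] W. Ichinose, *On the Feynman path integral for the magnetic Schrödinger equation with a polynomially growing electromagnetic potential*, arXiv:1901.05677.

[I5] W. Ichinose, *On the mathematical formulation of the restricted Feynman path integrals through broken line paths*, Osaka J. Math. 60 (2023), 105–132; arXiv:2006.02710.

[Ka] Y. Kannai, *Off diagonal short time asymptotics for fundamental solutions of diffusion equations*, Comm. Partial Differential Equations 2 (1977).

[LS] H. Leinfelder, C. G. Simader, *Schrödinger operators with singular magnetic vector potentials*, Math. Z. 176 (1981).

[Ni] F. Nicola, *Convergence in $L^p$ for Feynman path integrals*, arXiv:1503.05863.

[Ya] K. Yajima, *Schrödinger evolution equations with magnetic fields*, J. Analyse Math. 56 (1991).
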